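\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\hx}{\hat x}
\newcommand{\cg}{\mathfrak g}
\newcommand{\ct}{\mathfrak t}
\newcommand{\cn}{\mathfrak n}
\newcommand{\DD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Non-radial Sampling Theory and the Sharp Decay of the Duflo Map, in 2+1 Quantum Gravity and on Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

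\begin{abstract}
We extend the radial sampling theorem of Freidel and Majid to all Schwartz functions, and from $SU_2$ to every simply connected compact simple momentum group. The Duflo quantisation of a function is equivalent to the lattice samples of a derivative of its Radon transform. This gives the kernel and image of the Duflo map, together with Parseval and Shannon formulae. We then show that, unlike the radial case, quantisation destroys rapid decay, and we find the exact rate. The singular values of a quantised Schwartz function are $O(n^{-(\kappa+1)/2\kappa})$, and are of precisely this order outside a closed hyperplane. Here $\kappa=4h-5$, where $h$ is the larger of the dual Coxeter numbers of the root system and its dual. In 2+1 quantum gravity the rate is $n^{-2/3}$. We compute the corresponding long range tail of a dipole Gaussian, which is invisible to all orders in the Planck length.
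\end{abstract}

\section{Introduction}

When the gravitational field is integrated out of Euclidean 2+1 quantum gravity, matter is left propagating on a noncommutative space with coordinates
\[ [\hx^i,\hx^j]=2\imath l_p\,\epsilon^{ij}{}_k\hx^k .\]
The geometry of this space was developed in \cite{BatMa}, and its field theory was derived from the Ponzano-Regge model in \cite{EL}. Momenta lie in $SU_2$ and are therefore bounded, so information must be lost when a classical field is quantised. Freidel and Majid \cite{FM} described this loss by extending the Duflo map \cite{Duf} from polynomials to plane waves,
\[ \DD(e^{\imath k\cdot X})=\frac{\sin l_p|k|}{l_p|k|}\,e^{\imath k\cdot\hx},\]
and interpreting it as a compression. For radial $f$ they proved a sampling theorem: in the representation of dimension $j+1$, the operator $\DD(f)$ is the scalar $f(l_p(j+1))$.

It helps to recall the case of momentum group $S^1$, where quantisation is the restriction of $f$ from $\R$ to $\Z$. There the quantised field is equivalent to a set of samples, the samples can be prescribed freely, and a Schwartz function gives a rapidly decreasing sequence. All three facts persist for radial functions on $\R^3$. Radial functions, however, only probe the centre of the algebra. In this paper we determine what happens to the three facts for arbitrary fields, and for an arbitrary simply connected compact simple group $G$.

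The first two survive once point values are replaced by integrals over planes. For $SU_2$, in units $l_p=1$, the samples are
\be\label{samp2} Sf(\vec n,s)=-\frac1{2\pi}\frac{\partial}{\partial s}\int_{\vec n\cdot X=s}f,\qquad \vec n\in S^2,\quad s\in\Z .\ee
Our sampling theorem (Section~\ref{sampling}) says that $\DD(f)$ and $Sf$ determine each other isometrically, and that the samples obey no relation other than a reflection symmetry. For general $G$ the planes are the affine subspaces perpendicular to a Cartan subalgebra and passing through its weights.

The third fact fails, and our main result (Section~\ref{decay}) says by how much. Let $s_1\ge s_2\ge\dots$ be the singular values of $\DD(f)$, counted with Plancherel multiplicity. Then for generic Schwartz $f$
\be\label{rate} s_n\asymp n^{-\frac12-\frac1{2\kappa}},\qquad \kappa=1+\max_{\alpha}\#\{\beta:\ \alpha\cdot\beta\neq0\},\ee
where $\alpha,\beta$ run over the roots, and the upper bound holds for every Schwartz $f$. The slow decay is an aliasing effect. Momenta outside the first Brillouin zone are focused by the exponential map onto the singular conjugacy classes, and this produces a tail in the representations whose highest weights lie along a root. The lower bound comes from an exact trace formula. The upper bound takes most of the work. It requires a spectral localisation principle for Levi subgroups (Section~\ref{levi}) and a count of states near the subspaces spanned by roots (Section~\ref{upper}). Section~\ref{sutwo} returns to quantum gravity.

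The closest earlier results are as follows. In momentum space $\DD$ is the wrapping map of Dooley and Wildberger \cite{DW}, whose work with Kirillov's character formula covers $\Ad$-invariant functions on all compact groups. Dooley and Raffoul \cite{DR}, extending work of Cazzaniga, found the support and singular support of the operator-valued distribution $f\mapsto\DD(f)$ in one fixed representation. Quantisation of band-limited functions is studied in \cite{Lan}, and the isometry property of the Duflo ordering on the principal branch is in \cite{GOR}. More recently, Beauvillain, Oblak and Petropoulos \cite{BOP} summed over all branches of the logarithm to obtain a noncommutative Poisson formula, and analysed class functions in the Duflo ordering. Our periodisation (\ref{U}) is a sum of the same kind, and the Radon transform we use is the tangent space transform of Helgason \cite{Hel}. The sampling theorem is a short step from these ingredients. By contrast, we know of no earlier decay rate for non-invariant Schwartz functions. Square integrability alone gives only $s_n=o(n^{-1/2})$.

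Throughout, $C$ and $c$ are positive constants which may change from line to line. They depend only on $G$ and its inner product unless they occur in a bound for a given $f$.

\section{Quantum group Fourier transform and the Duflo map}

Let $G$ be compact, simply connected and simple, and identify $\cg$ with its dual by an invariant inner product. Let $T$ be a maximal torus with Lie algebra $\ct$ of dimension $r$, and let $W$ be the Weyl group. We write $\Phi\subset\ct$ for the roots, $m$ for the number of positive roots, $\rho$ for their half sum, $\Lambda$ for the weight lattice and $\Gamma$ for the kernel of $\exp$ on $\ct$. If $t=\exp H$ then $t^\mu=e^{\imath\mu\cdot H}$. Put
\[ \varpi(H)=\prod_{\alpha>0}\alpha\cdot H,\qquad \Delta(t)=\prod_{\alpha>0}2\sin\frac{\alpha\cdot H}2=\imath^{-m}\sum_{w\in W}\sgn(w)\,t^{w\rho}.\]
With Haar measures of total mass one, Weyl's integration formulae are
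\begin{align}
\int_GF&=\frac1{|W|}\int_G\dd g\int_T F(gtg^{-1})\,\Delta(t)^2\,\dd t,\label{weylG}\\
\int_\cg F&=\frac{c_G}{|W|}\int_G\dd g\int_\ct F(\Ad_gH)\,\varpi(H)^2\,\dd H,\label{weylg}
\end{align}
where $c_G=(2\pi)^m/\varpi(\rho)$, see \cite[Ch.~7]{BGV}.

A noncommutative field is a bounded family $A=(A_\lambda)$ of operators on the irreducible representations $V_\lambda$. These have highest weights $\lambda$ and dimensions $d_\lambda=\varpi(\lambda+\rho)/\varpi(\rho)$. The plane wave $e_x$ is the family by which $x\in G$ acts, and the coordinates are defined by $e_{\exp k}=e^{\imath k\cdot\hx}$. As in \cite{FM}, the quantum integral and Fourier transform are
\[ \int A=\sum_\lambda d_\lambda\tr A_\lambda,\qquad \CF(u)=\int_Gu(x)\,e_x\,\dd x .\]
The Plancherel formula reads $\int\CF(u)^\dagger\CF(u)=\|u\|^2_{L^2(G)}$. The singular values $s_n(A)$ are those of the $A_\lambda$, each repeated $d_\lambda$ times. Thus $\int|A|^p=\sum_ns_n(A)^p$.

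We say that a function on $G$ has \emph{type} $\lambda$ if its components are matrix coefficients of $V_\lambda$. It is \emph{polynomial} if it is a finite sum of such functions, or equivalently if it extends to a regular function on $G_\C$. The block $\CF(u)_\lambda$ depends only on the part of $u$ whose type is dual to $\lambda$.

Finally, for a Schwartz function $f(X)=\int_\cg\tilde f(k)e^{\imath k\cdot X}\dd k$ the Duflo map is
\be\label{duflo} \DD(f)=\int_\cg\tilde f(k)\,J(k)\,e_{\exp k}\,\dd k,\qquad J(\Ad_gH)=\frac{\Delta(\exp H)}{\varpi(H)} .\ee

\section{Radon samples and the sampling theorem}\label{sampling}

\subsection{Samples and quantum delta-functions}

For $g\in G$ and $\nu\in\ct$ define the Radon transform and the samples
\[ Rf(g,\nu)=\int_{\ct^\perp}f(\Ad_g(\nu+Y))\,\dd Y,\qquad Sf(g,\nu)=\frac{\varpi(-\partial_\nu)Rf(g,\nu)}{(2\pi)^m\varpi(\rho)} .\]
We use $Sf$ only for $\nu\in\Lambda$. Let $\Sigma$ be the space of functions $s(g,\nu)$ on $G/T\times\Lambda$ which are smooth in $g$, decrease rapidly in $\nu$ together with all their $g$-derivatives, and obey
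\be\label{sym} s(g\dot w^{-1},w\nu)=\sgn(w)\,s(g,\nu).\ee
Here $\dot w\in G$ represents $w\in W$. Let $p_\mu=\int_Tt^{-\mu}e_t\,\dd t$ be the projector on the weight $\mu$. The role of delta-functions is played by
\[ \hat\delta_{g,\nu}=\sum_{w\in W}\sgn(w)\,e_g\,p_{\nu-w\rho}\,e_g^{-1}.\]

\begin{theorem}[Sampling]\label{thm1}
The map $S$ is a continuous surjection from the Schwartz space of $\cg$ onto $\Sigma$. For every Schwartz function $f$,
\begin{align}
\DD(f)&=\frac1{|W|}\sum_{\nu\in\Lambda}\int_GSf(g,\nu)\,\hat\delta_{g,\nu}\,\dd g,\label{expand}\\
\int\DD(f)^\dagger\DD(f)&=\frac1{|W|}\sum_{\nu\in\Lambda}\int_G|Sf(g,\nu)|^2\,\dd g.\label{parseval}
\end{align}
If $\tilde f$ is supported in the Brillouin zone $\Ad_G\Omega$, where $\Omega=\{H\in\ct:|\alpha\cdot H|<2\pi\ \forall\alpha\in\Phi\}$, then $f$ itself is recovered as
\be\label{shannon} f(X)=\frac1{|W|}\sum_{\nu\in\Lambda}\int_GSf(g,\nu)\,K(\Ad_g^{-1}X-\nu)\,\dd g,\ee
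with $K(X)=\imath^m(\vol T)^{-1}\int_\Omega\varpi(H)e^{\imath H\cdot X}\dd H$.
\end{theorem}

It follows at once that $\DD(f)=0$ if and only if all the samples vanish, and that (\ref{expand}) identifies the image of $\DD$ with $\Sigma$.

\subsection{Periodisation}

We now prove the theorem. Periodise along each maximal torus separately,
\be\label{U} U(g,\exp H)=c_G\vol(T)\sum_{\gamma\in\Gamma}\varpi(H+\gamma)\,\tilde f(\Ad_g(H+\gamma)).\ee
This is a smooth function on $G/T\times T$ which depends continuously on $f$. It is antisymmetric, in the sense that $U(g\dot w^{-1},wt)=\sgn(w)U(g,t)$. Applying (\ref{weylg}) to (\ref{duflo}) and folding $\ct$ onto $T$ gives
\be\label{DU} \DD(f)=\frac1{|W|}\int_G\dd g\int_TU(g,t)\,\Delta(t)\,e_{gtg^{-1}}\,\dd t .\ee
By (\ref{weylG}) this means that
\be\label{kernel} \DD(f)=\CF(u),\qquad u(gtg^{-1})=\frac{U(g,t)}{\Delta(t)},\qquad \|u\|^2=\frac1{|W|}\int_G\int_T|U|^2 .\ee
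Next, integrating a plane wave over $\ct^\perp$ shows that
\[Rf(g,\nu)=(2\pi)^{2m}\int_\ct\tilde f(\Ad_gH)e^{\imath\nu\cdot H}\dd H.\]
Unfolding (\ref{U}), we therefore have for $\nu\in\Lambda$
\[ \int_TU(g,t)\,t^\nu\,\dd t=c_G\int_\ct\varpi(H)\tilde f(\Ad_gH)e^{\imath\nu\cdot H}\dd H=\imath^mSf(g,\nu),\]
that is,
\be\label{US} U(g,t)=\imath^m\sum_{\nu\in\Lambda}Sf(g,\nu)\,t^{-\nu}.\ee
Such Fourier series identify $\Sigma$ with the smooth antisymmetric functions on $G/T\times T$. In particular $S$ maps continuously into $\Sigma$. Inserting (\ref{US}) and the expansion of $\Delta$ in (\ref{DU}) gives (\ref{expand}), which converges in operator norm. Inserting (\ref{US}) in (\ref{kernel}) gives (\ref{parseval}).

The translates of $\Omega$ by $\Gamma$ are disjoint. So if $\tilde f$ is supported in $\Ad_G\Omega$, only $\gamma=0$ contributes to (\ref{U}) for $H\in\Omega$. Solving for $\tilde f$ and using (\ref{weylg}) in the Fourier integral of $f$ gives (\ref{shannon}).

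It remains to prove surjectivity. A coset of $\Gamma$ is not contained in a finite union of hyperplanes, so every point of $T$ has a logarithm at which $\varpi\neq0$. By compactness of $T$ there is a nonnegative, $W$-invariant $\phi\in C_c^\infty(\{\varpi\ne0\})$ whose periodisation is everywhere positive. After dividing by this periodisation we have $\sum_\gamma\phi(H+\gamma)=1$. Given any smooth antisymmetric $U$, set
\[ \tilde f(\Ad_gH)=\frac{\phi(H)\,U(g,\exp H)}{c_G\vol(T)\,\varpi(H)} .\]
The map $(gT,H)\mapsto\Ad_gH$ is a $W$-covering of the regular set of $\cg$, and the right hand side is $W$-invariant. So this defines $\tilde f\in C_c^\infty(\cg)$, and its periodisation (\ref{U}) is $U$. This completes the proof.

\section{Decay at large spin}\label{decay}

The kernel $u$ in (\ref{kernel}) can be singular where $\Delta$ vanishes. For invariant $f$ it is nevertheless smooth, since then $\DD(f)_\lambda=f(\lambda+\rho)$ by Kirillov's formula. It is also smooth when $\tilde f$ is supported inside the Brillouin zone, where $\exp$ is a diffeomorphism and $J\ne0$. The general situation is quite different. Let $\kappa$ be as in (\ref{rate}).

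\begin{theorem}[Sharp decay]\label{thm2}
For every Schwartz function $f$ there is a constant $C$ such that
\be\label{up} s_n(\DD f)\le C\,n^{-(\kappa+1)/2\kappa}\qquad(n\geq1).\ee
For every $f$ outside a closed hyperplane of the Schwartz space there is also $c>0$ such that
\be\label{low} s_n(\DD f)\ge c\,n^{-(\kappa+1)/2\kappa}\qquad(n\geq1).\ee
\end{theorem}

As an immediate consequence, $\int|\DD f|^p$ is finite for all Schwartz $f$ if and only if
\[ p>p_G=\frac{2\kappa}{\kappa+1},\]
and a weak type bound holds at $p_G$. In particular a generic Schwartz function is not absolutely integrable after quantisation.

The number of roots not orthogonal to a long root is $4h^\vee-6$, where $h^\vee$ is the dual Coxeter number. For a short root the same count applies in the dual root system. This gives $\kappa=4h-5$ as in the abstract, with the following values.
\[\begin{array}{c|cccccccc}
G&SU_N&Spin_{2N+1},\,Sp_N&Spin_{2N}&G_2&F_4&E_6&E_7&E_8\\ \hline
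\kappa&4N-5&8N-9&8N-13&11&31&43&67&115
\end{array}\]
Here $N\ge2$, and $N\geq3$ for $Spin_{2N}$. Thus $p_G=3/2$ for $SU_2$ and $p_G=7/4$ for $SU_3$. We do not claim that $n^{(\kappa+1)/2\kappa}s_n$ has a limit.

In the rest of this section we deduce (\ref{low}) from (\ref{up}). The proof of (\ref{up}) occupies Sections~\ref{levi} and~\ref{upper} and is independent of this deduction.

\subsection{Dipole trace formula}

Fix a nonzero $a\in\cg$, let ${\rm pr}$ be the orthogonal projection on $\ct$, and put
\[ \sigma(\nu)=\int_GSf(g,\nu)\,{\rm pr}(\Ad_g^{-1}a)\,\dd g\ \in\ct_\C .\]
This decreases rapidly on $\Lambda$, and $\sigma(w\nu)=\sgn(w)\,w\sigma(\nu)$ by (\ref{sym}). We shall prove that, with $\nu=\lambda+\rho$,
\be\label{trace} \tr\big(a\cdot\hx\,\DD f\big)_\lambda=\nu\cdot\sigma(\nu)-\frac12\sum_{\alpha\in\Phi}\sum_{k\ge1}\alpha\cdot\sigma(\nu-k\alpha).\ee
The computation resembles the proof of Freudenthal's multiplicity formula. Write the character of $V_\lambda$ as $\chi_\lambda=\sum_\mu m_\lambda(\mu)t^\mu$. Let $E_\nu=\sum_w\sgn(w)t^{w\nu}$, and let $\partial$ be the $\ct$-valued derivation with $\partial t^\mu=\mu t^\mu$. Since root vectors shift weights,
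\[ \tr\big(a\cdot\hx\,e_gp_\mu e_g^{-1}\big)_\lambda=m_\lambda(\mu)\,\mu\cdot\Ad_g^{-1}a .\]
By (\ref{expand}), the left side of (\ref{trace}) is therefore $|W|^{-1}$ times the pairing of $\sigma$ with the Fourier coefficients of $E_\rho\,\partial\chi_\lambda$. Weyl's formula $E_\rho\chi_\lambda=E_\nu$ and the product formula for $E_\rho$ give
\[ E_\rho\,\partial\chi_\lambda=\partial E_\nu-\frac12\sum_{\alpha\in\Phi}\alpha\,\frac{E_\nu}{1-t^{-\alpha}} .\]
Each quotient is a trigonometric polynomial, whose coefficients are those of $\sum_{k\ge0}t^{-k\alpha}E_\nu$. The terms with $k=0$ cancel in the sum over $\alpha$. By the symmetry of $\sigma$, the $|W|$ terms of $E_\nu$ contribute equally to the pairing. This proves (\ref{trace}).

\subsection{The tail along a root}

Let $\alpha_*$ be a dominant root attaining the maximum in (\ref{rate}). Fix any dominant weight $\lambda_0$, and put $\lambda_n=\lambda_0+n\alpha_*$ and $\nu_0=\lambda_0+\rho$. Consider (\ref{trace}) at $\lambda_n$ as $n\to\infty$. If $\alpha\ne\alpha_*$ then $|\nu_0+n\alpha_*-k\alpha|\ge c(n+k)-|\nu_0|$, so the terms with this $\alpha$ tend to zero. So does the first term. Hence
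\[ \lim_{n\to\infty}\tr\big(a\cdot\hx\,\DD f\big)_{\lambda_n}=-\tfrac12\ell(f),\]
where
\be\label{ell} \ell(f)=\sum_{k\in\Z}\int_GSf(g,\nu_0+k\alpha_*)\,(a\cdot\Ad_g\alpha_*)\,\dd g .\ee
The functional $\ell$ is continuous. To see that it is nonzero, use Theorem~\ref{thm1} to choose $f$ with $Sf(g,w\nu_0)=\sgn(w)\,a\cdot\Ad_g(w\alpha_*)$, and with $Sf=0$ off $W\nu_0$. A line meets a sphere at most twice, so $\nu_0+\Z\alpha_*$ meets $W\nu_0$ exactly in $\nu_0$ and its reflection in $\alpha_*^\perp$. Thus $\ell(f)=2\int_G(a\cdot\Ad_g\alpha_*)^2\dd g>0$.

Now suppose that $\ell(f)\neq0$. The norm of $a\cdot\hx$ on $V_\lambda$ is at most $|a||\lambda|$, so $\tr|(\DD f)_{\lambda_n}|\ge c/n$ for large $n$. Exactly $(\kappa-1)/2$ positive roots are not orthogonal to $\alpha_*$, so $d_{\lambda_n}\asymp n^{(\kappa-1)/2}$. The blocks $\lambda_1,\dots,\lambda_N$ therefore account for at most $CN^\kappa$ singular values, whose sum is at least $cN^{(\kappa-1)/2}$ for large $N$. With $\theta=(\kappa-1)/2\kappa$, this and (\ref{up}) give
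\[ c\,n^\theta\le s_1+\dots+s_n\le C\,n^\theta\]
for all large $n$. Choose an integer $B$ with $cB^\theta\ge2C$. Then
\[Bn\,s_n\ge s_{n+1}+\dots+s_{Bn}\ge Cn^\theta\]
for large $n$. Since $s_n$ is nonincreasing, this proves (\ref{low}) off the hyperplane $\ell=0$.

\section{Levi subgroups and spectral localisation}\label{levi}

On a torus, a function which varies slowly along $E^\perp$ has its frequencies near the subspace $E$. We need the same conclusion for the types of a non-central function on $G$. The idea is to bound these types from above by an algebraic argument and from below by duality, much as triangularity and orthogonality are combined for vector-valued characters in \cite{EK}.

\subsection{Induction of equivariant functions}

Let $E\subsetneq\ct$ be a subspace spanned by roots, possibly zero. There are finitely many of these. Let $L$ be the centraliser of the torus $Z=\exp E^\perp$. It is connected, with roots $\Phi\cap E$ and Weyl group $W_L$, and we use the word type for $L$ as we do for $G$. Fix $\xi\in E^\perp$ such that $\alpha\cdot\xi$ is a nonzero integer for every root $\alpha\notin E$. The roots in $\Psi=\{\alpha:\alpha\cdot\xi>0\}$ are permuted by $W_L$, and their root spaces span the nilradical $\cn$ of a parabolic subgroup $Q=L_\C\exp\cn$. Define the class function
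\[ \Theta(l)=\det\big(1-\Ad_l^{-1}|_\cn\big),\qquad \Theta(t)=\prod_{\alpha\in\Psi}(1-t^{-\alpha}).\]
If $\Delta_L=\prod_{\alpha\in\Phi\cap E,\,\alpha>0}(1-t^{-\alpha})$, then
\be\label{factor} \Delta=\epsilon\, t^{\rho'}\Theta\,\Delta_L\ee
for a constant $\epsilon$ of modulus one and some $\rho'\in W\rho$.

Let $V$ be a finite-dimensional unitary representation of $G$, with zero weight space $V_0$, and let $|V|$ be the greatest length of a weight of $V$. A function $v:L\to V$ is \emph{equivariant} if $v(lxl^{-1})=l\,v(x)$. Up to null sets this is the same as a function $v:T\to V_0$ with $v(wt)=w\,v(t)$ for $w\in W_L$. The same applies to $G$ and $W$. We induce from $L$ to $G$ by
\[ (\Ind v)(t)=\sum_{w\in W/W_L}w\,\frac{v(w^{-1}t)}{\Theta(w^{-1}t)} .\]
Weyl's integration formulae for $G$ and $L$, together with (\ref{factor}), give
\be\label{adj} \|\Ind v\|_{L^2(G)}\le C\|v\|_{L^2(L)},\qquad \langle\Ind v,F\rangle_G=\langle v,\Theta\,F|_L\rangle_L\ee
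for every continuous equivariant $F$ on $G$. From now on we fix the integer $M=\lceil1+4|V|\max_E|\xi|\rceil$.

\begin{lemma}\label{reg}
If $v$ is an equivariant polynomial function on $L$, then $\Ind(\Theta^{M+1}v)$ is a polynomial function on $G$.
\end{lemma}

This is a weak form of the vector-valued Chevalley restriction theorem, cf.\ \cite{KNV,Bal}. We give a direct proof because we need $M$ to grow only linearly with $|V|$.

\begin{proof}
Grade $\cn$ by the positive integers $\alpha\cdot\xi$. Given $l\in L_\C$ with $\Theta(l)\neq0$ and $X\in\cn$, we solve $e^Yle^{-Y}=le^X$ for $Y\in\cn$. This equation is $e^{\Ad_l^{-1}Y}e^{-Y}=e^X$. In degree $i$ it reads
\[ (\Ad_l^{-1}-1)Y_i=X_i+\dots,\]
where the dots are iterated brackets, of total degree $i$, of at least two of the lower terms $Y_j$ and $\Ad_l^{-1}Y_j$. So there is a unique solution, and by induction $\Theta(l)^{2i-1}Y_i$ is regular in $(l,X)$. A product of the $Y_i$ of total degree greater than $2|V||\xi|$ acts as zero on $V$. Hence
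\[ \tilde v(le^X)=\Theta(l)^M\,e^Yv(l)\]
is regular on all of $Q$. By uniqueness of $Y$ it is equivariant under conjugation by $Q$ where $\Theta\ne0$, and hence everywhere.

It therefore defines a regular function $[g,y]\mapsto g\,\tilde v(y)$ on $G_\C\times_QQ$. The map $[g,y]\mapsto gyg^{-1}$ to $G_\C$ is proper, and it is a finite unramified covering over the regular semisimple elements. Its fibre over a regular $t\in T$ consists of the points $[\dot w,w^{-1}t]$ with $w\in W/W_L$. Summing over fibres gives an equivariant regular function on the regular semisimple set, which agrees with $\Ind(\Theta^{M+1}v)$ on $T$. By properness this function is locally bounded on $G_\C$. As $G_\C$ is smooth, it extends to a regular function.
\end{proof}

\subsection{Transfer of types}

We use a polynomial cut-off which vanishes to high order on the walls belonging to $\Psi$. For an integer $n\ge1$ let
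\[ K_n(z)=\Big|\frac{1+z+\dots+z^{n-1}}n\Big|^2,\qquad q(t)=\prod_{\alpha\in\Psi}\big(1-K_n(t^\alpha)^r\big)^{M+1}.\]
Then $0\le q\le1$, and $q$ is a $W_L$-invariant trigonometric polynomial divisible by $\Theta^{M+1}$. Thus $q$ and $q/\Theta^{M+1}$ are polynomial class functions on $L$. The frequencies of $q$, $q/\Theta$ and $q\Theta$ have length at most $b=CMn$.

\begin{lemma}\label{transfer}
Let $v$ be an equivariant function on $L$ of type $\mu$. Then every type $\lambda$ occurring in $\Ind(qv)$ obeys $\dist(\lambda,W\mu)\le CMn$.
\end{lemma}

\begin{proof}
We first note that a nonzero equivariant function $F$ on $G$ of type $\lambda$ has a nonzero coefficient of $t^\lambda$ on $T$. Indeed, write $F(x)=\sum_i\tr(x|_{V_\lambda}B_i)\,v_i$ in a basis $v_i$ of $V$. By equivariance the span of the $B_i$ is stable under conjugation by $G$. If $y$ is a unit highest weight vector, the coefficient in question is $\sum_i\langle B_iy,y\rangle v_i$. If it vanishes, then $\langle B_igy,gy\rangle=0$ for $g\in G$, and so for $g\in G_\C$, since $G_\C y\subset\C\,Gy$. The function $\langle B_igy,g'y\rangle$ is holomorphic in $g$ and antiholomorphic in $g'$, so it vanishes identically. Hence $B_i=0$.

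Let $\mu^+$ be the dominant element of $W\mu$. By Lemma~\ref{reg}, only finitely many types occur in $\Ind(qv)$. Let $\omega$ be a generic dominant vector, and let $\lambda'$ be the type for which $\lambda'\cdot\omega$ is greatest. No other type contributes to the coefficient of $t^{\lambda'}$, so $\lambda'$ is a frequency of $\Ind(qv)|_T$. By the definition of $\Ind$, all such frequencies lie within $b$ of the convex hull of $W\mu$. Therefore every type $\lambda$ which occurs satisfies
\be\label{tri1} \lambda\cdot\omega\le\mu^+\cdot\omega+b|\omega| .\ee
By continuity this holds for all dominant $\omega$.

Conversely, let $F\neq0$ be the part of $\Ind(qv)$ of type $\lambda$. By (\ref{adj}),
\[ 0\neq\langle\Ind(qv),F\rangle_G=\langle v,q\Theta\,F|_L\rangle_L ,\]
so the type $\mu$ occurs in $q\Theta\,F|_L$. By Weyl's character formula, $q\Theta$ is a combination of characters of $L$ with highest weights of length at most $b+C$. Also $F|_L$ consists of matrix coefficients of $V_\lambda|_L$. So $\mu$ is the sum of a weight of $V_\lambda$ and a vector of length at most $b+C$. For dominant $\omega$ this gives
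\be\label{tri2} \mu^+\cdot\omega\le\lambda\cdot\omega+(b+C)|\omega| .\ee
Letting $\omega$ run over the fundamental weights in (\ref{tri1}) and (\ref{tri2}), we obtain $|\lambda-\mu^+|\le CMn$.
\end{proof}

\subsection{Localisation}

For any $F\in L^2(T,V_0)$, define an equivariant function on $G$ by
\[ (\Sym F)(t)=\sum_{w\in W}w\,\frac{F(w^{-1}t)}{\Delta(w^{-1}t)} .\]
By (\ref{weylG}) we have $\|\Sym F\|\le C\|F\|$. All norms without a subscript are $L^2$ norms.

\begin{lemma}\label{local}
Let $\delta\ge1$ and let $F:T\to V_0$ be smooth. Suppose that $|1-t^\alpha|\ge1/\delta$ on the support of $F$ for all roots $\alpha\notin E$. Suppose also that $\|F\|\le B$, and that all derivatives of $F$ of order $r$ along unit vectors in $E^\perp$ have norm at most $B\delta^r$. Then for every $R\ge1$, the part of $\Sym F$ of types $\lambda$ with $\dist(\lambda,WE)>CMR\delta$ has norm at most $CMBR^{-r}$.
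\end{lemma}

\begin{proof}
We have $\Sym F=\Ind v$, where
\[ v(t)=\Theta(t)\sum_{w\in W_L}w\,\frac{F(w^{-1}t)}{\Delta(w^{-1}t)} .\]
By (\ref{factor}), the linear map $F\mapsto v$ is bounded from $L^2(T)$ to $L^2(L)$, and it shifts the characters of $Z$ by $-\rho'$. Split $F=F'+F''$, where $F'$ contains the frequencies within $R\delta$ of $E$, and split $v=v'+v''$ accordingly. The derivative bound gives $\|v''\|\le CBR^{-r}$.

On a function of type $\mu$, the central torus $Z$ acts through the projection of $\mu$ on $E^\perp$. So all types $\mu$ in $v'$ obey $\dist(\mu,E)\le R\delta+|\rho|$. Now take $n=\lceil R\delta\rceil$ and write
\[ \Ind v=\Ind(qv')+\Ind(qv'')+\Ind((1-q)v).\]
By Lemma~\ref{transfer} and continuity, the first term contains only types within $CMR\delta$ of $WE$. The second has norm at most $CBR^{-r}$. For the third, $K_n(z)\le4/(n|1-z|)^2$ gives $K_n(t^\alpha)\le4/R^2$ on the support of $v$ in $T$, for all $\alpha\in\Psi$. Hence $1-q\le CMR^{-2r}$ there, and the third term has norm at most $CMBR^{-2r}$.
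\end{proof}

\section{Plancherel volume and the upper bound}\label{upper}

For $1\le j\le r$, let $\delta_j(\lambda)$ be one plus the distance from $\lambda$ to the union of all $(j-1)$-dimensional subspaces spanned by roots. Thus $1+|\lambda|=\delta_1\ge\dots\ge\delta_r\ge1$. We measure the size of a representation by
\[ \eta(\lambda)=\delta_1\,(\delta_2\cdots\delta_r)^{1-\varepsilon},\qquad\varepsilon=\frac1{2r\kappa}.\]
This is unchanged when $V_\lambda$ is replaced by its dual. Let $P_N$ be the projection on the types with $\eta(\lambda)>N$. With $u$ as in (\ref{kernel}), we shall prove for $N\geq1$ that
\begin{align}
\sum_{\eta(\lambda)\le N}d_\lambda^2&\le CN^\kappa,\label{volume}\\
\|P_Nu\|^2&\le C/N .\label{tail}
\end{align}
These imply (\ref{up}). Indeed, they express $\DD(f)$, acting on $L^2(G)$, as an operator of rank at most $n=\lceil CN^\kappa\rceil$ plus an operator of squared Hilbert-Schmidt norm at most $C/N$. Hence $n\,s_{2n}^2\le C/N\le Cn^{-1/\kappa}$, as required.

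\subsection{Counting states}

We first check that for any two roots $\alpha,\alpha'$ there is a root orthogonal to neither. Let $E$ be the span of the roots not orthogonal to $\alpha$. Suppose that a root $\gamma\perp\alpha$ is not in $E^\perp$. Then there is a root $\beta$ orthogonal to neither $\alpha$ nor $\gamma$. Both $\beta$ and its reflection in $\gamma^\perp$ lie in $E$, so $\gamma\in E$. Thus every root is in $E$ or in $E^\perp$. By irreducibility $E=\ct$, which proves the assertion.

Consequently, if $E_j$ is spanned by $j$ independent roots, the number $N_j$ of roots not orthogonal to $E_j$ obeys
\be\label{Nj} N_1+1\le\kappa,\qquad N_j+j\le j\kappa-1\quad(j\ge2).\ee

Now let $b_1\ge\dots\ge b_r\ge b_{r+1}=1$. We claim that
\be\label{box} \sum_{\lambda:\ \delta_j(\lambda)\le b_j\ \forall j}d_\lambda^2\le C\,\frac{(b_1\cdots b_r)^\kappa}{b_2}.\ee
It suffices to fix subspaces $E_0,\dots,E_{r-1}$ spanned by roots, with $\dim E_j=j$ but not necessarily nested, and to sum over the $\lambda$ with $\dist(\lambda,E_{j-1})\le b_j$ for all $j$. Put $E_r=\ct$. Choosing successively for $j=r,r-1,\dots,1$, we find a basis $y_j\in E_{j-1}^\perp$ of $\ct$. Since $|y_j\cdot\lambda|\le Cb_j$, there are at most $Cb_1\cdots b_r$ such weights.

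For a root $\alpha$, let $j(\alpha)$ be the largest $j\le r$ with $\alpha\perp E_{j-1}$. Then $|\alpha\cdot\lambda|\le Cb_{j(\alpha)}$, and at most $N_j$ roots have $j(\alpha)\le j$. The dimension formula gives
\[ d_\lambda^2\le C\prod_{\alpha\in\Phi}b_{j(\alpha)}\le C\prod_{j=1}^r\Big(\frac{b_j}{b_{j+1}}\Big)^{N_j}.\]
The sum is therefore at most $C\prod_j(b_j/b_{j+1})^{N_j+j}$, and (\ref{Nj}) gives (\ref{box}).

For $r=1$ this is already (\ref{volume}). For $r\ge2$, group the $\lambda$ with $\eta(\lambda)\le N$ by the integers $l_2\ge\dots\ge l_r\ge0$ for which $2^{l_j}\le\delta_j(\lambda)<2^{l_j+1}$. To each nonempty group we can apply (\ref{box}) with
\[ b_1=2N\,2^{-(1-\varepsilon)(l_2+\dots+l_r)},\qquad b_j=2^{l_j+1}\quad(2\le j\le r).\]
The group contributes at most $CN^\kappa2^{\varepsilon\kappa(l_2+\dots+l_r)-l_2}\le CN^\kappa2^{-l_2/2}$. There are at most $(1+l_2)^{r-2}$ groups with a given $l_2$, and (\ref{volume}) follows.

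\subsection{Dyadic decomposition of the alcove}

We turn to (\ref{tail}). For each irreducible representation $V$ with orthonormal basis $v_i$, put
\[ F_{V,i}(t)=\dim V\int_GU(g,t)\,g^{-1}v_i\,\dd g .\]
This takes values in $V_0$ and obeys $F_{V,i}(wt)=\sgn(w)\,wF_{V,i}(t)$. So $F_{V,i}/\Delta$ defines an equivariant function on $G$, and the Peter-Weyl expansion of $U$ in $g$ gives
\[ u=\sum_{V,i}\langle F_{V,i}/\Delta,v_i\rangle .\]
Since $U$ is smooth, the norms $\|F_{V,i}\|_{C^r}$ decrease faster than any power of $|V|$. It is thus enough to prove, for each $F=F_{V,i}$, that
\be\label{tailF} \|P_N(F/\Delta)\|\le CM^{r+1}\|F\|_{C^r}\,N^{-1/2}.\ee

Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\alpha_0$ the highest root. Put $a_i=\alpha_i\cdot H/2\pi$ for $i\geq1$ and $a_0=1-\alpha_0\cdot H/2\pi$. The alcove $\{a_0,\dots,a_r>0\}$ embeds in $T$, and its $W$-translates partition the regular elements. On it $0<a_i<1$. Choose $\chi\in C_c^\infty(\frac12,2)$ with $\chi\geq0$ and $\sum_{k\ge0}\chi(2^ky)=1$ for $0<y\le1$. For $k=(k_0,\dots,k_r)$ with all $k_i\ge0$, let
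\[ F_k=F\prod_{i=0}^r\chi(2^{k_i}a_i)\]
on the alcove, and let $F_k=0$ elsewhere. Then $F/\Delta=\sum_k\Sym F_k$ in $L^2$.

Fix $k$ with $F_k\neq0$ and list its entries in decreasing order as $l_1\ge\dots\ge l_{r+1}$. A fixed positive combination of the $a_i$ equals one, so $l_{r+1}\le C$. Any $r$ of the $a_i$ are affine coordinates on $\ct$, so the support of $F_k$ has volume at most $C2^{-(l_1+\dots+l_r)}$. Put
\[ B_k=C\|F\|_{C^r}\,2^{-(l_1+\dots+l_r)/2}.\]

For $1\le j\le r$, let $E$ be the span of the gradients of the $a_i$ which belong to $l_1,\dots,l_{j-1}$. We claim that Lemma~\ref{local} applies to $F_k$ with this $E$, with $\delta=C2^{l_j}$ and with $B=B_k$.

The derivative bound holds because derivatives along $E^\perp$ annihilate the first $j-1$ cut-offs, and cost at most $C2^{l_j}$ on any other factor. For the support condition, let $\alpha\notin E$ be a positive root and put $y=\alpha\cdot H/2\pi$. Both $y$ and $1-y$ are combinations of the $a_i$ with nonnegative integer coefficients. Since $\alpha\notin E$, each involves some $a_i$ other than the first $j-1$. So on the support of $F_k$,
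\[ |1-t^\alpha|=2\sin\pi y\ge4\min(y,1-y)\ge2^{1-l_j}.\]
This proves the claim.

Applying the lemma for each $j$, we find for every $R\ge1$ that, apart from a piece of norm at most $CMB_kR^{-r}$, all types in $\Sym F_k$ obey $\delta_j(\lambda)\le C_1MR\,2^{l_j}$ for all $j$, with a constant $C_1\ge1$. For these types
\[ \eta(\lambda)\le(C_1MR)^r\eta_k,\qquad\eta_k=2^{\,l_1+(1-\varepsilon)(l_2+\dots+l_r)} .\]
If $N\ge(C_1M)^r\eta_k$, we choose $R$ so that $(C_1MR)^r\eta_k=N$. Otherwise we use $\|\Sym F_k\|\le CB_k$. In both cases
\[ \|P_N\Sym F_k\|\le CM^{r+1}B_k\min(1,\eta_k/N).\]
Only boundedly many $k$ share the same $(l_1,\dots,l_r)$. We sum first over $l_1$, using the inequality $\sum_{l\ge0}2^{-l/2}\min(1,2^l/x)\le Cx^{-1/2}$, valid for all $x>0$. This gives
\[ \sum_k\|P_N\Sym F_k\|\le CM^{r+1}\|F\|_{C^r}N^{-1/2}\sum_{l_2,\dots,l_r\geq0}2^{-\varepsilon(l_2+\dots+l_r)/2}.\]
The last sum converges. This proves (\ref{tailF}) and completes the proof of Theorem~\ref{thm2}.

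\section{Gaussians and the effective action for $SU_2$}\label{sutwo}

We now take $G=SU_2$ with $l_p=1$, and label by $j$ the representation of dimension $j+1$. Then $\ct=\R$, $\Lambda=\Z$, the positive root is $2$ and $\rho=1$. The samples become (\ref{samp2}). If $p_{\vec n,\mu}$ is the spectral projector of $\vec n\cdot\hx$ at $\mu$, the sampling theorem reads
\be\label{su2exp} \DD(f)=\frac12\sum_{s\in\Z}\int_{S^2}Sf(\vec n,s)\,(p_{\vec n,s-1}-p_{\vec n,s+1})\,\dd\vec n,\ee
with the normalised measure on $S^2$. Thus two classical fields have the same quantisation exactly when the Radon transform of their difference is stationary in $s$ on every plane at integer distance from the origin.

For radial $f$ we have $Sf(\vec n,s)=sf(|s|)$. On $V_j$ the average of $p_{\vec n,\mu}$ is $1/(j+1)$ if $\mu$ is a weight, and zero otherwise. Only $s=\pm(j+1)$ survive in (\ref{su2exp}), giving $\DD(f)_j=f(j+1)$. This is the theorem of \cite{FM}.

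\subsection{Dipole Gaussian}

The simplest non-radial example is $f=X_3\,e^{-|X|^2/2w^2}$, for which
\[ Sf(\vec n,s)=n_3\,b(s),\qquad b(s)=(s^2-w^2)\,e^{-s^2/2w^2}.\]
By the Wigner-Eckart theorem $\DD(f)_j=c_j\hx_3$. Multiply (\ref{su2exp}) by $\hx_3$ and take the trace. Since $\tr_j\hx_3^2=j(j+1)(j+2)/3$, we obtain for $j\geq1$
\[ j(j+1)(j+2)\,c_j=j\,b(j+1)-\sum_{|s|<j,\ s+j\ {\rm odd}}b(s).\]
Up to a rapidly decreasing error we may drop the first term and extend the sum to all $s$ of the given parity. The Fourier transform of $b$ is $-\sqrt{2\pi}\,w^5k^2e^{-w^2k^2/2}$, so the sum can be evaluated by Poisson's formula. Let $\zeta=e_{-1}$ be the central plane wave of \cite{FM}, equal to $(-1)^j$ on $V_j$, and let $\hat r=l_p(j+1)$. Restoring $l_p$, we find on the blocks $j\geq1$, up to terms decreasing faster than any power of $j$,
\be\label{dipole} \DD(f)\sim\frac{\sqrt{2\pi}\,\pi^2w^5}{l_p^2}\left(\sum_{k\ge1}(-\zeta)^kk^2e^{-\pi^2k^2w^2/2l_p^2}\right)\frac{\hx_3}{\hat r(\hat r^2-l_p^2)} .\ee
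For odd $j$ every term in the bracket is positive, so the tail is present for every width $w$. It has the form of a dipole potential, with singular values of order $n^{-2/3}$, in agreement with $\kappa=3$. Its coefficient vanishes to all orders in $l_p/w$, so no expansion in powers of the Planck length can detect it. Even so, it makes the series defining the quantum dipole moment $\int\hx_3\,\DD(f)$ diverge, although the classical moment is finite.

\subsection{Effective action}

The tail does not affect the finiteness of the free action. Return to $l_p=1$. The quantum derivatives of \cite{BatMa} multiply $e_{\exp k}$ by $\imath k_i\sin|k|/|k|$. By the Plancherel formula the kinetic term is therefore $\|u\sin|k|\|^2$. In (\ref{kernel}) this multiplies $U(g,\exp H)$ by $\sin H$, up to sign, which by (\ref{US}) is a central difference of the samples. Hence, writing $\varphi=Sf$,
\[ \sum_i\int(\hat\partial_i\DD f)^\dagger\,\hat\partial_i\DD f=\frac12\sum_{s\in\Z}\int_{S^2}\Big|\frac{\varphi(\vec n,s+1)-\varphi(\vec n,s-1)}2\Big|^2\dd\vec n .\]
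The mass term is (\ref{parseval}), and by Theorem~\ref{thm1} the only algebraic constraint on the samples is $\varphi(-\vec n,-s)=-\varphi(\vec n,s)$. On quantised Schwartz fields, the free action of the $SU_2$ theory is thus exactly that of a family of decoupled one-dimensional lattice fields, one for each line through the origin.

\end{document}
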